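# Identification Robust Subset Inference with Any Number of Nuisance Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subset (factor) Anderson–Rubin test improves on projection by subtracting one degree of freedom for each weakly identified nuisance parameter. Existing proofs of its validity need a Kronecker product covariance matrix, normal errors or fixed dimensions, and a hypothesis that fixes a block of coefficients. We show that each requirement can be relaxed at a cost that does not depend on the number of nuisance parameters. For one equation with $k$ instruments and $m$ nuisance parameters, the heteroskedasticity robust statistic is bounded by $\chi^2(k-m+(\kappa-1)^2)$, where $\kappa$ bounds the ratio of conditional standard deviations. The order $\kappa^2$ is sharp. The bound holds for errors with four moments, up to a remainder that vanishes under a leverage condition which lets $m$ be almost proportional to the sample size. For a system with Kronecker covariance, any $r$ linear restrictions on the matrix of risk premia cost at most a universal multiple of $r$ degrees of freedom. One restriction costs at most $5/4$, and $r$ restrictions can cost almost $2r$. None of the results restricts the strength of identification.

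## 1 Introduction

Risk premia in dynamic affine term structure models are identified through the loadings of bond returns on factor innovations (Adrian et al. (2013)). Wald tests are unreliable when these loadings are close to reduced rank (Kan and Zhang (1999), Kleibergen (2009)). Tests in the style of Anderson and Rubin (1949) remain valid, but they concern all parameters at once. A hypothesis on some of the parameters can be tested by projection (Dufour and Taamouti (2005)). The critical value then grows with the number of nuisance parameters.

The subset Anderson–Rubin test avoids this loss. Guggenberger et al. (2012) show that in homoskedastic instrumental variables regression the minimized statistic is bounded by $\chi^2(k-m)$, however weakly the $m$ nuisance parameters are identified. Related bounds for rank tests are in Schott (1984) and Cragg and Donald (1997). Guggenberger et al. (2019) refine the critical values. Kleibergen and Kong (2023) extend the bound to a row of the matrix of time-varying risk premia.

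These results require a covariance matrix with Kronecker product structure (KPS). Guggenberger et al. (2024) report that KPS is rejected in 62 of 118 published specifications, and Lee (2014) shows that the bound can fail without it. The alternatives are two-step procedures (Chaudhuri and Zivot (2011), Andrews (2017)), a pretest for KPS (Guggenberger et al. (2024)), critical values based on curvature (Andrews and Mikusheva (2016)), and projection (Antoine and Lavergne (2026)). Inoue et al. (2025) argue that heteroskedasticity needs no correction. Proposition 4.2 below shows that it does in the model studied here. As far as we know, no earlier result bounds the cost of leaving the classical setting independently of the number of nuisance parameters, although the subset test matters most when that number is large.

We provide three such bounds.

1. For an arbitrary covariance matrix, the extra degrees of freedom are governed by its partial transpose (Proposition 3.1). Heteroskedasticity of bounded magnitude therefore has a bounded cost.
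2. With independent non-normal errors, a bound of this form holds in finite samples up to an error controlled by the maximal leverage (Proposition 4.1). Up to a squared logarithm, the requirement is that of Huber (1973) for least squares with exogenous regressors. This is new even under homoskedasticity.
3. Under KPS, every linear hypothesis on a coefficient matrix obeys a $\chi^2$ bound whose degrees of freedom are within a universal factor of the textbook number (Proposition 5.1). This includes restrictions across equations.

Each correction is shown to have the right order.

The proofs add the noise gradually and compare the distance to the null hypothesis with a Bessel process. This is the Laplacian comparison of Calabi (1958). The idea of following the noise by a martingale confined to a variety is due to Klartag (2018), who treats complex varieties. Our null sets are real and curved, but they contain many straight lines. A single observation contributes a matrix of rank one, which can be followed along these lines almost exactly.

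Section 2 sets up the model. Section 3 treats general covariance matrices, Section 4 non-normal errors and growing dimensions, and Section 5 general linear hypotheses. Section 6 concludes. Proofs are in the Appendix.

We write $\langle X,Y\rangle=\operatorname{tr}(X'Y)$, $\|\cdot\|$ for the corresponding norm, and $\|\cdot\|_{op}$ for the operator norm. Covariance matrices act on matrices through vectorization. The distribution $\chi^2(\nu)$ is defined for real $\nu>0$, and $U\prec\chi^2(\nu)$ means that $P(U>x)\le P(\chi^2(\nu)>x)$ for all $x$.

## 2 Dynamic affine term structure models and the subset statistic

In Adrian et al. (2013), $K$ factors and $N$ excess returns satisfy
$$X_{t+1}=c_X+\Phi_1X_t+v_{t+1},\qquad R_{t+1}=c_R+\beta(\Lambda_1X_t+v_{t+1})+e_{t+1}.$$
Let $\Lambda$ consist of $s$ columns of $\Lambda_1$ and put $d=\beta\Lambda$. Regressing returns on lagged factors and estimated innovations gives $\hat d$ and $\hat\beta$. We write
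$$Y=\sqrt T(\hat d\ \vdots\ \hat\beta)=M_0+Z,$$
where $Z$ has covariance matrix $S>0$, exactly or in the limit. With $B=(I_s\ \vdots\ -\Lambda')'$, the factor Anderson–Rubin statistic is
$$\mathrm{FAR}(Y,B)=\min_{M:\,MB=0}\langle Y-M,S^{-1}(Y-M)\rangle=\max_{A}\{2\langle AB',Y\rangle-\langle AB',S(AB')\rangle\}.\tag{1}$$
The subset statistic sFAR is its infimum over the values of $\Lambda$ allowed by the null hypothesis.

A *block hypothesis* fixes all but $m$ rows of $\Lambda$. We subtract the known part from $\hat d$ and drop the corresponding columns of $\hat\beta$. This leaves a $k\times L$ matrix, again called $Y$, with $k=N>m\ge1$ and $L=m+s$. Under the null its mean lies in $\mathcal V=\{M:\operatorname{rank}M\le m\}$. The column spaces of the matrices $B$ are dense among the $s$-dimensional subspaces, so
$$\mathrm{sFAR}=\rho(Y)^2:=\min_{M\in\mathcal V}\langle Y-M,S^{-1}(Y-M)\rangle.\tag{2}$$
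This is also the rank statistic of Cragg and Donald (1997). Throughout,
$$q=s(k-m),\qquad p=\min(s,k-m).$$
The textbook degrees of freedom are $q$. Projection uses $q+sm$.

The row hypothesis of Kleibergen and Kong (2023) has $m=K-1$ and $s=K$. A single risk premium has $m=K-1$ and $s=1$. An instrumental variables regression with $k$ instruments and $m$ endogenous nuisance regressors also has $s=1$.

The statistic (2) is unchanged when $Y$ is transposed or multiplied on either side by a nonsingular matrix, with $S$ transformed accordingly. We may therefore normalize $S$ by any Kronecker product.

## 3 Subset testing without Kronecker product structure

The partial transpose of $S$ (Peres (1996)) is the symmetric operator $\tilde S$ defined by
$$\langle ab',\tilde S(cd')\rangle=\operatorname{cov}(a'Zd,\ c'Zb)$$
for all vectors $a,c\in\mathbb R^k$ and $b,d\in\mathbb R^L$. Put $\vartheta=\frac12(\lambda_{\max}(\tilde S)-\lambda_{\min}(\tilde S))$.

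**Proposition 3.1.** *Let $Z$ be normal with mean zero, and normalize so that $S\ge I$. For every $M_0\in\mathcal V$,*
$$\mathrm{sFAR}\prec\chi^2(q+p^2\vartheta^2).$$
*In particular, if $\tilde S=S$ and $I\le S\le\tau I$, then $\mathrm{sFAR}\prec\chi^2(q+p^2(\tau-1)^2/4)$.*

*Proof.* See Appendix A.2.

KPS is the case $\tau=1$. The equality $\tilde S=S$ holds whenever $Z$ is a sum of uncorrelated matrices of rank one, because $S$ is then a mixture of Kronecker products of symmetric matrices. It thus holds under any form of heteroskedasticity without serial correlation. It holds in the stationary term structure model when $v_{t+1}$ is a martingale difference and $e_{t+1}$ has mean zero given $v_{t+1}$ and the past. The influence function of $(\hat d\ \vdots\ \hat\beta)$ then consists of two uncorrelated rank one terms, one in $e_{t+1}$ and one in $\beta v_{t+1}$.

For a single risk premium the correction is at most $(\tau-1)^2/4$, whatever the number of factors. For $q\ge2$ the density of $\chi^2(q)$ is $O(q^{-1/2})$. The size of the *uncorrected* test is therefore at most $\alpha+O(p^2\vartheta^2/\sqrt q)$, uniformly in $m$.

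In fixed dimensions the corrected test is feasible. Suppose that $Y-M_0$ converges in distribution to $N(0,S)$ along an arbitrary sequence $M_0\in\mathcal V$, and that $\hat S$ is consistent. Normalize by a Kronecker product with a positive definite probability limit, scaled so that $\lambda_{\min}(\hat S)=1$. Since $\rho$ is Lipschitz in $Y$ and $\vartheta$ is continuous in $S$, the test based on $\hat S$ and $\hat\vartheta$ has limiting rejection probability at most $\alpha$.

## 4 Subset testing with many nuisance parameters and non-normal errors

When $m$ grows with the sample size, $Y$ need not be close to a normal matrix. We now work directly with the observations.

**Assumption 4.1.** *$Y=M_0+\sum_{i=1}^nz_i\varepsilon_i'$ with $M_0\in\mathcal V$, where:*

*(a) the $z_i\in\mathbb R^k$ are nonrandom and $\sum_iz_iz_i'=I_k$;*

*(b) the $\varepsilon_i\in\mathbb R^L$ are independent with mean zero, their covariance matrices satisfy $I\le\Omega_i\le\kappa^2I$, and $E(b'\varepsilon_i)^4\le\mu\|b\|^4$ for all $b$.*

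Here $Y$ is the least squares estimator in the reduced form $y_i=M_0'z_i+\varepsilon_i$, and $S=\sum_i\Omega_i\otimes z_iz_i'$. Let $h=\max_i\|z_i\|^2$ be the maximal leverage. The coordinates of $\varepsilon_i$ may depend on each other in any way. By invariance, it suffices that $\sigma_i^2\Omega\le\Omega_i\le\kappa^2\sigma_i^2\Omega$ for some matrix $\Omega>0$ and scalars $\sigma_i$, which are absorbed into $z_i$.

**Proposition 4.1.** *For every $\eta>0$ there is an $h_0>0$, depending only on $\eta,q,\kappa$ and $\mu$, with the following property. If Assumption 4.1 holds and $h\log^2(2k)\le h_0$, then for all $x$,*
$$P(\mathrm{sFAR}>x)\le P\big(\chi^2(q+sp(\kappa-1)^2)>x\big)+\eta.$$

*Proof.* See Appendix A.3.

For one equation the degrees of freedom are $k-m+(\kappa-1)^2$. Consider one coefficient in a just identified model with 50 endogenous nuisance regressors and $\kappa=2$. The 5% critical value is 5.99, against 68.7 for projection.

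In a balanced design $h$ is of order $k/n$, so $m=o(n/\log^2n)$ is allowed. Even with strongly identified nuisance parameters, a $\chi^2$ limit in general requires $h\to0$ (Huber (1973)).

Proposition 4.1 also applies to the transposed coefficient matrix of the regression of $R_{t+1}$ on $(X_t,X_{t+1})$ and a constant, when the $e_t$ are independent of each other and of the factors. This covers block hypotheses on the risk neutral matrix $\Phi_1-\Lambda_1$. The factor dynamics then matter only through $h$.

### 4.1 Estimated covariance matrices

Let $\hat\varepsilon_i$ be the least squares residuals.

**Corollary 4.1.** *Consider a sequence of models that satisfy Assumption 4.1 with $q$ and $\kappa$ fixed and $E\exp(b'\varepsilon_i)\le\exp(\mu'\|b\|^2)$ for a fixed $\mu'$. The bound in Proposition 4.1 holds with $\eta\to0$ when $S$ is replaced by*

*(a) $\hat S=\sum_i\hat\varepsilon_i\hat\varepsilon_i'\otimes z_iz_i'$, provided $hk\to0$; or*

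*(b) $\hat S=(n-k)^{-1}\sum_i\hat\varepsilon_i\hat\varepsilon_i'\otimes I_k$, provided $\kappa=1$ and $h\log^2(2k)\to0$.*

*Proof.* See Appendix A.4.

Part (b) shows that the usual eigenvalue test keeps its usual critical value with almost proportionally many weakly identified nuisance parameters. Part (a) requires an upper bound on $\kappa$.

### 4.2 Sharpness

**Proposition 4.2.** *Let $s=q=1$. There is an absolute constant $c>0$ such that:*

*(a) there are normal models satisfying Assumption 4.1 for which $P(\mathrm{sFAR}\ge c\kappa^2)\to1$ as $\kappa\to\infty$;*

*(b) for every $\gamma\in(0,1)$ there are normal models with $I\le S\le\frac{1+\gamma}{1-\gamma}I$ and $\vartheta=\gamma\sqrt m/(1-\gamma)$ for which $P(\mathrm{sFAR}\ge c\gamma^2m)\to1$ as $m\to\infty$.*

*Proof.* See Appendix A.5.

The corrections $(\kappa-1)^2$ and $\vartheta^2$ therefore have the right order. Part (b) also shows that proximity to KPS is not what matters. An arbitrarily small departure from KPS can drive the size of the uncorrected test to one as $m$ grows. Heteroskedasticity of any fixed magnitude has a bounded cost.

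## 5 Testing general linear hypotheses on risk premia

Many hypotheses do not fix a block of $\Lambda$. Examples are the equality of two premia in different rows and columns, a pattern of zeros, and symmetry. We return to the $N\times(s+K)$ matrix $Y$ of Section 2 and impose KPS, as Kleibergen and Kong (2023) do.

**Proposition 5.1.** *Let $N\ge K$, and let $Y$ be normal with mean $\sqrt T\beta(\Lambda_0\ \vdots\ I_K)$ and covariance matrix $\Psi\otimes\Sigma>0$. Let $\mathcal H$ be an affine subspace of the $K\times s$ matrices that has codimension $r\ge1$ and contains $\Lambda_0$. For every $\beta$,*
$$\inf_{\Lambda\in\mathcal H}\mathrm{FAR}\prec\chi^2\big(s(N-K)+\nu_r\big),$$
*where $\nu_1=5/4$ and $\nu_r=\min\{66r,\ 4r+\min(K,s)\}$ for $r\ge2$.*

*For $s=K$ and the hypothesis $\Lambda+\Lambda'=0$, which has $r=K(K+1)/2$, no such bound holds uniformly in $\Psi$ and $\beta$ with $\nu_r$ replaced by a number below $K^2=2r-K$.*

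*Proof.* See Appendix A.6.

The textbook count has $r$ in place of $\nu_r$, and projection has $Ks$. Homoskedasticity thus does not justify the textbook count for full information tests. It does guarantee a count of the same order.

In a just identified system, inverting the test with the critical value 4.43 gives a 95% confidence set for any linear function of $\Lambda$. This amounts to using 2.11 in place of 1.96, however many risk premia are partialled out.

## 6 Conclusion

The advantage of the subset Anderson–Rubin test over projection survives bounded heteroskedasticity, non-normal errors in high dimensions, and general linear restrictions. In each case the cost does not grow with the number of nuisance parameters.

The results have limits. The correction for heteroskedasticity grows with the number of equations $s$, so it is most useful for hypotheses on a few columns of $\Lambda_1$. Proposition 4.1 keeps $q$ fixed and gives no explicit rate. Proposition 5.1 assumes KPS, and we do not know its best constant.

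## A Appendix: Proofs

### A.1 Intermediate results

Fix $\nu\ge1$ and a smooth nondecreasing $f:[0,\infty)\to[0,1]$ whose derivative has compact support in $(0,\infty)$. Let $F(t,x)$ be the expectation of $f$ at time $1-t$ under a squared Bessel process of dimension $\nu$ started at $x$ (Revuz and Yor (1999, Chapter XI)). Then $F(1,x)=f(x)$, $F(0,0)=Ef(\chi^2(\nu))$, and
$$F_t+\nu F_x+2xF_{xx}=0.\tag{A.1}$$
By the Poisson mixture representation of the noncentral $\chi^2$ distribution, $\partial_x^jF$ is the same expectation with $f^{(j)}$ and dimension $\nu+2j$. Hence $F_x\ge0$ and $|F_{xx}|\le\sup|f''|$. Also $(1+x)^4|\partial_x^jF|$ is bounded for $j=1,2,3$.

**Lemma A.1.** *Let $\rho$ be the distance to a closed subset of a Euclidean space. Suppose that $\frac12\Delta\rho^2\le\nu$ at every point outside the set at which $\rho^2$ is twice differentiable. If $y_0$ is in the set and $Z$ is standard normal, then $\rho(y_0+Z)^2\prec\chi^2(\nu)$.*

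*Proof.* The function $\rho(y)^2-\|y\|^2$ is concave. By Alexandrov's theorem, $\rho^2$ is twice differentiable almost everywhere, and its distributional Laplacian is at most its pointwise Laplacian. The latter vanishes almost everywhere on the set itself. So $\Delta\rho^2\le2\nu$ as a distribution. Also $\|\nabla\rho^2\|^2=4\rho^2$ almost everywhere. Mollifying $\rho^2$ and using $F_x\ge0$ gives
$$\tfrac12\Delta[F(t,\rho^2)]\le\nu F_x+2\rho^2F_{xx}$$
as a distribution. By the heat equation and (A.1), $EF(t,\rho(y_0+\sqrt tZ)^2)$ is nonincreasing in $t$. Thus $Ef(\rho(y_0+Z)^2)\le Ef(\chi^2(\nu))$, and we let $f$ approach an indicator function. $\square$

From here through A.4, $\rho$ is given by (2), $S\ge I$, and $\|X\|_*^2=\langle X,SX\rangle$. For a given $Y$, let $M$ attain the minimum in (2). Let $G$ be its Moore–Penrose inverse and put $H=S^{-1}(Y-M)$. Then $\|H\|_*=\rho$, so $\rho^2/\|S\|_{op}\le\|H\|^2\le\rho^2$.

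**Lemma A.2.** *If $\rho>0$, then $M$ has rank $m$, $M'H=0$, $HM'=0$, and $\|G\|_{op}\le1/\|H\|_{op}$.*

*Proof.* The matrix $H$ is orthogonal to every line through $M$ that lies in $\mathcal V$. The directions $MX$ and $XM$ give the two equations. If $M$ had rank below $m$, every rank one direction would be such a line, and $H$ would be zero.

Let $\sigma uv'$ be the smallest term in the singular value decomposition of $M$, and $tab'$ the largest term in that of $H$. The matrix $M-\sigma uv'+tab'$ lies in $\mathcal V$. Its squared distance from $Y$ is at most $\rho^2-2t^2+\sigma^2+t^2$. Hence $\sigma\ge t$. $\square$

When $M$ has rank $m$, let $B=(b_1,\dots,b_s)$ be an orthonormal basis of its kernel, so that $H=AB'$ with $A=HB$. We choose $B$ so that the columns $a_j$ of $A$ are orthogonal. At most $p$ of them are nonzero.

Let $\xi$ be any $k\times L$ matrix and $D$ any $L\times s$ matrix with $B'D=0$. Apply (1) to $Y+\xi=M+SH+\xi$ and $B+D$, and write the maximizing matrix as $A+\alpha$. This gives
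$$\rho(Y+\xi)^2\le\rho^2+2\langle H,\xi\rangle+2\langle A,\xi D\rangle+\max_\alpha\big\{2\langle\alpha,\xi B+MD+\xi D\rangle-\|\alpha(B+D)'+AD'\|_*^2\big\}.\tag{A.2}$$

We choose $D$ by generalized least squares. Let $V\ge I$ be the covariance matrix of $ZB$. Let $e=e(\xi)$ be the residual of the $V^{-1}$-weighted regression of $\xi B$ on the matrices $MD$, and put
$$D=D(\xi)=G(e-\xi B).$$
Then $\xi B+MD=e$ and $B'D=0$. The residual depends on $\xi$ only through $(I-MG)\xi B$, and
$$\|e\|^2\le\|S\|_{op}\|(I-MG)\xi B\|^2.$$
The columns of $D$ have the form $D_j=\sum_l\Theta_{jl}\xi b_l$ for $L\times k$ matrices $\Theta_{jl}$ with $B'\Theta_{jl}=0$. The second order part of (A.2) is the quadratic form
$$\mathcal Q(\xi)=2\langle A,\xi D\rangle+\max_\alpha\big\{2\langle\alpha,e\rangle-\|\alpha B'+AD'\|_*^2\big\}.$$

**Lemma A.3.** *If $Z$ has mean zero and covariance matrix $S$, then*
$$E\mathcal Q(Z)\le q+\sum_jE\big[2a_j'ZD_j(Z)-\|a_j\|^2\|D_j(Z)\|^2\big].$$

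*Proof.* Put $c=(S(AD'))B$, which is linear in $D$. The maximum in $\mathcal Q$ equals
$$\langle e,V^{-1}e\rangle-2\langle e,V^{-1}c\rangle-\min_\alpha\|\alpha B'+AD'\|_*^2.$$
The first term has mean $q$. The second has mean zero, because the generalized least squares residual and estimator are uncorrelated. The minimum is at least $\|AD'\|^2=\sum_j\|a_j\|^2\|D_j\|^2$, because $S\ge I$ and $B'D=0$. $\square$

### A.2 Proof of Proposition 3.1

By transposition we may assume that $s=p$. The definition of $\tilde S$ gives
$$E\,a_j'Z\Theta_{jl}Zb_l=\langle a_jb_l',\tilde S\Theta_{jl}'\rangle.$$
The matrices $a_jb_l'$ and $\Theta_{jl}'$ are orthogonal, so we may subtract any multiple of the identity from $\tilde S$. The expectation is therefore at most $\vartheta\|a_j\|\|\Theta_{jl}\|$. Since $V\ge I$, we have $E\|D_j\|^2\ge\sum_l\|\Theta_{jl}\|^2$. Lemma A.3 gives
$$E\mathcal Q(Z)\le q+\sum_{j,l}\big(2\vartheta\|a_j\|\|\Theta_{jl}\|-\|a_j\|^2\|\Theta_{jl}\|^2\big)\le q+s^2\vartheta^2.$$
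By (A.2), $\rho(Y+t\xi)^2\le\rho^2+2t\langle H,\xi\rangle+t^2\mathcal Q(\xi)+o(t^2)$. In the inner product $\langle\cdot,S^{-1}\cdot\rangle$, the matrix $Z$ is standard normal. So $\frac12\Delta\rho^2\le E\mathcal Q(Z)$ wherever $\rho>0$ and $\rho^2$ is twice differentiable. Lemma A.1 applies. $\square$

### A.3 Proof of Proposition 4.1

Put $\nu=q+sp(\kappa-1)^2$, $\xi_i=z_i\varepsilon_i'$ and $S_i=\Omega_i\otimes z_iz_i'$. Note that $I\le S\le\kappa^2I$, that $s$ and $k-m$ are at most $q$, and that $L\le k+q$. The constants $c,C$ depend only on $q,\kappa,\mu$. The constants $C_*$ may also depend on $f$ and on numbers $a,x_0,x_1$ introduced below.

**Step 1: the mean of $\mathcal Q$.** We show that, when $\rho>0$,
$$\sum_iE\mathcal Q(\xi_i)\le\nu.\tag{A.3}$$
Partition $\Omega_i$ according to $B$ and its orthogonal complement. The $BB$ block of $(\Omega_i-I)(\kappa^2I-\Omega_i)\ge0$ gives
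$$\operatorname{tr}(\Omega_{BB}^{-1}\Omega_{B\perp}\Omega_{\perp B})\le\operatorname{tr}\big((1+\kappa^2)I-\Omega_{BB}-\kappa^2\Omega_{BB}^{-1}\big)\le s(\kappa-1)^2.$$
The left side is the mean squared norm of the linear projection of $(I-BB')\varepsilon_i$ on $B'\varepsilon_i$. The vector $D_j(\xi_i)$ is linear in $B'\varepsilon_i$ and orthogonal to $B$. So $|E\varepsilon_i'D_j|^2\le s(\kappa-1)^2E\|D_j\|^2$. For $a_j\ne0$ it follows that
$$E\big[2(a_j'z_i)\varepsilon_i'D_j-\|a_j\|^2\|D_j\|^2\big]\le s(\kappa-1)^2\frac{(a_j'z_i)^2}{\|a_j\|^2}.$$
We sum over $i$ and over the at most $p$ nonzero $a_j$. Lemma A.3 then gives (A.3).

**Step 2: an exact bound for one observation.** Suppose that $M$ has rank $m$, and let $z,\varepsilon$ be any vectors. Put $z^\perp=(I-MG)z$ and $w=Gz$. Let $\Pi$ be the projection on the span of $B$ and $w$. We claim that
$$\rho(Y+z\varepsilon')^2\le\rho^2+2z'H\varepsilon+2\|z^\perp\|^2\|\Pi\varepsilon\|^2-1_{\{\|w\|\le1\}}\frac{\|w\|^2\|H\varepsilon\|^2}{4(1+\|\Pi\varepsilon\|^2)}.\tag{A.4}$$
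To see this, put
$$\zeta=z^\perp\varepsilon'\Pi,\qquad M_1=M+z\varepsilon'-\zeta,\qquad\phi=(1+w'\varepsilon)w+\|w\|^2BB'\varepsilon.$$
For a vector $Bc+\lambda w$ in the range of $\Pi$,
$$M_1(Bc+\lambda w)=Mw\,\{\lambda(1+w'\varepsilon)+\varepsilon'Bc\}.$$
So $M_1$ vanishes on the vectors in this range that are orthogonal to $\phi$. These form a space of dimension at least $s$.

Take $X=H\phi\phi'/(2\|\phi\|^2)$, or $X=0$ if $\phi=0$. Then $M_1+X\in\mathcal V$. Since $\langle H,\zeta\rangle=z'H\varepsilon$,
$$\rho(Y+z\varepsilon')^2\le\rho^2+2z'H\varepsilon-2\langle H,X\rangle+2\|\zeta\|^2+2\|X\|^2.$$
For $\phi\ne0$, the terms in $X$ add up to $-\|H\phi\|^2/(2\|\phi\|^2)$. Moreover $H\phi=\|w\|^2H\varepsilon$, and $\|\phi\|^2\le2\|w\|^2(1+\|\Pi\varepsilon\|^2)$ when $\|w\|\le1$. This proves (A.4).

**Step 3: averaging over observations.** Fix $0<x_0<x_1$ and let $h$ be sufficiently small. Fix $Y$, and put $x=\rho(Y)^2$ and $\ell_i=2z_i'H\varepsilon_i$. For weights $\omega_i\ge0$ define
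$$\mathcal D=\Big\|\sum_i\omega_iz_iz_i'-I\Big\|_{op}+\Big\|\sum_i\omega_iS_i-S\Big\|_{op}.$$
We construct random variables $Q_i$ and a matrix $P\ge0$ with $\operatorname{tr}P\le C_*$ such that
$$\rho(Y+\xi_i)^2\le x+\ell_i+Q_i,\qquad(EQ_i^2)^{1/2}\le z_i'Pz_i,\tag{A.5}$$
$$\sum_i\omega_iEQ_i\le\nu+C\,1_{\{x\notin[x_0,x_1]\}}+C_*(\mathcal D+h^{1/4}).\tag{A.6}$$
We repeatedly use $|\sum_i\omega_iz_i'Pz_i-\operatorname{tr}P|\le\mathcal D\operatorname{tr}P$ for $P\ge0$. If $M$ has rank below $m$, then $x=0$ and $Y+\xi_i\in\mathcal V$, so $Q_i=0$ works. Otherwise there are three cases.

*Case 1: $x\notin[x_0,x_1]$.* Take $Q_i=2\|z_i^\perp\|^2\|\Pi\varepsilon_i\|^2$. The projection $\Pi$ has rank at most $s+1$ and $I-MG$ has rank $k-m$. So (A.4) gives (A.5) and (A.6).

*Case 2: $x\in[x_0,x_1]$ and $x\|G\|^2\ge C_0$,* where $C_0$ is a large constant depending only on $q,\kappa,\mu$. By Lemma A.2, $\|Gz_i\|\le C\sqrt{h/x_0}\le1$. Let $Q_i$ be the sum of the last two terms of (A.4), with the negative term multiplied by $C_0/(x\|G\|^2)\le1$. By Cauchy–Schwarz,
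$$E\frac{\|H\varepsilon_i\|^2}{1+\|\Pi\varepsilon_i\|^2}\ge\frac{(E\|H\varepsilon_i\|^2)^2}{E[\|H\varepsilon_i\|^2(1+\|\Pi\varepsilon_i\|^2)]}\ge cx.$$
Hence
$$EQ_i\le C\|z_i^\perp\|^2-cC_0\|Gz_i\|^2/\|G\|^2.$$
For $C_0$ large enough, $\sum_i\omega_iEQ_i\le C_*\mathcal D$. Condition (A.5) holds with $P$ a multiple of $I-MG+G'G/\|G\|^2$.

*Case 3: $x\in[x_0,x_1]$ and $x\|G\|^2<C_0$.* Now $\|G\|\le C_*$. Put $t_i=\|z_i^\perp\|+\|Gz_i\|$, so that $t_i\le C_*\sqrt h$. We take $P$ to be a multiple of $I-MG+G'G$.

We can write $D(\xi_i)=\sum_l(b_l'\varepsilon_i)D^{(l)}$ with nonrandom matrices satisfying $\|D^{(l)}\|\le C_*t_i$. Let $\Xi_i$ be the norm of the projection of $\varepsilon_i$ on the span of $B$, $Gz_i$ and the columns of the $D^{(l)}$. This span has dimension at most $s^2+s+1$, so $E\Xi_i^4\le C$. Since $A'z_i=A'z_i^\perp$,
$$\|e\|+\|D\|\le C_*t_i\Xi_i,\qquad\|\xi_iD\|\le C_*\sqrt h\,t_i\Xi_i^2,\qquad|\mathcal Q(\xi_i)|\le C_*t_i^2\Xi_i^2.$$

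Suppose that $\Xi_i\le h^{-1/4}$. Then $\|D\|\le C_*h^{1/4}$ and $\|\xi_iD\|\le C_*h^{1/4}t_i\Xi_i$. The expression maximized in (A.2) is at most $2\|\alpha\|\|e+\xi_iD\|-\|\alpha\|^2$, and it is at least $-C_*t_i^2\Xi_i^2$ at $\alpha=0$. Its maximizer therefore has norm at most $C_*t_i\Xi_i$. At that point it differs from the expression maximized in $\mathcal Q$ by at most $C_*h^{1/4}t_i^2\Xi_i^2$. So on this event we may take
$$Q_i=\mathcal Q(\xi_i)+C_*h^{1/4}t_i^2\Xi_i^2.$$
On the complement we take $Q_i=2t_i^2\Xi_i^2$, as (A.4) allows. Then (A.5) holds. Since $E[\Xi_i^21_{\{\Xi_i>h^{-1/4}\}}]\le C\sqrt h$,
$$EQ_i\le E\mathcal Q(\xi_i)+C_*h^{1/4}t_i^2.$$

On rank one matrices, $\mathcal Q$ agrees with a quadratic form of nuclear norm at most $C_*$. Indeed, the maximum in $\mathcal Q$ is a bounded quadratic form in $(e,D)$, and the map $\xi\mapsto(e,D)$ has Hilbert–Schmidt norm at most $C_*$. For the remaining term, rank one gives
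$$a_j'\xi\Theta_{jl}\xi b_l=(a_j'\xi b_l)\operatorname{tr}(\Theta_{jl}\xi),\qquad\|\Theta_{jl}\|\le C_*.$$
Hence $\sum_i\omega_iE\mathcal Q(\xi_i)\le\sum_iE\mathcal Q(\xi_i)+C_*\mathcal D$, and (A.3) gives (A.6).

**Step 4: a test function that is flat at zero.** For $a>0$ put
$$\psi(x)=(\sqrt{x+a}-\sqrt a)^2,\qquad W(t,x)=F(t,\psi(x)).$$
Direct calculation gives $\psi'(0)=0$, $0\le\psi'\le1$, $2x\psi''\le1-\psi'$ and $0\le\psi-x\psi'^2\le a$. Since $\nu\ge1$, (A.1) implies
$$W_t+\nu W_x+2xW_{xx}\le2a\sup|f''|.\tag{A.7}$$
Moreover $W_x\ge0$, and $W_x\to0$ uniformly in $t$ as $x\to0$ and as $x\to\infty$. Given $\eta>0$, choose $x_0,x_1$ so that $CW_x\le\eta$ outside $[x_0,x_1]$, with $C$ as in (A.6).

The function $W$ is bounded, and $(1+x)^4|\partial_x^jW|\le C_*$ for $j=1,2,3$. So the remainder of its second order Taylor expansion at $x$, for an increment $(1+x)y\ge-x$, is at most $C_*\min(|y|^3,y^2)$. With (A.5) and the monotonicity of $W$, this gives
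$$W(t,\rho(Y+\xi_i)^2)-W(t,x)\le W_x(\ell_i+Q_i)+\tfrac12W_{xx}\ell_i^2+C_*\Big(\frac{|\ell_i|^3}{(1+x)^3}+\frac{|\ell_iQ_i|}{1+x}+Q_i^2\Big).$$
We have $E\ell_i=0$ and $|\sum_i\omega_iE\ell_i^2-4x|\le4x\mathcal D$. Also $(E\ell_i^4)^{1/4}\le C\|H'z_i\|\le C\sqrt{xh}$ and $z_i'Pz_i\le C_*h$. The weighted sum of the expected remainders is therefore at most $C_*\sqrt h(1+\mathcal D)$. By (A.6) and (A.7),
$$W_t+\sum_i\omega_iE\big[W(t,\rho(Y+\xi_i)^2)-W(t,x)\big]\le2a\sup|f''|+\eta+C_*(\mathcal D+h^{1/4}).\tag{A.8}$$

**Step 5: adding the observations in random order.** Let $U_1,\dots,U_n$ be independent uniform variables on $[0,1]$, independent of the errors. Put
$$Y_t=M_0+\sum_i1_{\{U_i\le t\}}\xi_i,\qquad\omega_i=\frac{1_{\{U_i>t\}}}{1-t}.$$
Write $EW(t,\rho(Y_t)^2)$ as a sum over the possible sets of included observations, and differentiate in $t$. The derivative is the expectation of the left side of (A.8) at $Y=Y_t$. Let $\mathcal D_t$ be the corresponding value of $\mathcal D$.

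We use the matrix Bernstein inequality (Tropp (2015, Theorem 6.1.1)). For independent centered symmetric $d\times d$ matrices with $\|X_i\|_{op}\le b$ and $\|\sum_iEX_i^2\|_{op}\le v$, it states that
$$E\Big\|\sum_iX_i\Big\|_{op}\le\sqrt{2v\log2d}+\tfrac13b\log2d.$$
For $X_i=(\omega_i-1)S_i$ and for $X_i=(\omega_i-1)z_iz_i'$, both $b$ and $v$ are at most $Ch/(1-t)$. So
$$E\mathcal D_t\le C\sqrt{\frac{h\log2k}{1-t}}+C\frac{h\log2k}{1-t}.$$
For $1-t<h/k$ we use instead $E\mathcal D_t\le C(1+\sum_i\|z_i\|^2)\le Ck$. Thus
$$\int_0^1E\mathcal D_t\,dt\le C\big(\sqrt{h\log2k}+h\log(2k)\log(k/h)+h\big).$$
This tends to zero when $h\log^2(2k)\to0$. Along any such sequence of models with $s$ and $k-m$ fixed, integrating (A.8) gives
$$\limsup Ef(\psi(\mathrm{sFAR}))\le Ef(\chi^2(\nu))+2a\sup|f''|+\eta.$$
Since $\psi(x)\to x$ locally uniformly as $a\to0$, we let $\eta$ and $a$ tend to zero and then let $f$ approach an indicator function. This gives $\limsup P(\mathrm{sFAR}>x)\le P(\chi^2(\nu)>x)$ for each $x>0$. The bound is uniform in $x$, because both sides are monotone and the right side is continuous. Only finitely many pairs $(s,k-m)$ are compatible with $q$, so the proposition follows. $\square$

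### A.4 Proof of Corollary 4.1

By (1), it suffices to show that $\langle X,\hat SX\rangle/\langle X,SX\rangle\to1$ in probability, uniformly over $X$ of rank at most $s$. We have $\hat\varepsilon_i=\varepsilon_i-Z'z_i$ with $Z=\sum_iz_i\varepsilon_i'$. The sub-Gaussian bound and a net of the two unit spheres give $\|Z\|_{op}^2=O_p(k)$.

(a) Let $\|X\|=1$. Then $\sum_i(z_i'XZ'z_i)^2\le h\|Z\|_{op}^2=o_p(1)$, so we may replace $\hat\varepsilon_i$ by $\varepsilon_i$. The variables $(z_i'X\varepsilon_i)^2$ are independent and subexponential, with scales $\|X'z_i\|^2\le h$ that sum to one. By Bernstein's inequality, their sum deviates from $\langle X,SX\rangle$ by more than $\eta\in(0,1)$ with probability at most $2\exp(-c\eta^2/h)$.

The unit matrices of rank at most $s$ have an $\eta$-net of size $(9/\eta)^{(k+L+1)s}$ (Candès and Plan (2011, Lemma 3.1)). Since $hk\to0$, a union bound controls the net. The difference of two such matrices is a sum of two orthogonal matrices of rank at most $s$, which extends the control from the net to the whole set.

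(b) We have $\sum_i\hat\varepsilon_i\hat\varepsilon_i'=\sum_i\varepsilon_i\varepsilon_i'-Z'Z$. The same net argument gives $\|n^{-1}\sum_i\varepsilon_i\varepsilon_i'-I\|_{op}=O_p(\sqrt{L/n})$. Finally, $k/n\le h\to0$. $\square$

### A.5 Proof of Proposition 4.2

Let $k=L=m+1$, with unit vectors $e_0,\dots,e_m$. Take $M_0=\operatorname{diag}(0,10\sqrt mI_m)$ and partition
$$Y=\begin{pmatrix}y_0&y'\\x&10\sqrt mI+Z_1\end{pmatrix}.$$

For (b), let the entries of $Z$ be standard normal and independent, except that $\operatorname{cov}(x_j,y_j)=\gamma$. The extreme eigenvalues of $S$ are $1\pm\gamma$, and those of $\tilde S$ are $1\pm\gamma\sqrt m$. Rescaling gives the stated normalization.

For (a), let $t\to\infty$ and $m=\lceil t^4\rceil$. Take $2m$ observations
$$z_{j\pm}=\frac{e_0/\sqrt m\pm e_j}{\sqrt2},\qquad\varepsilon_{j\pm}\sim N(0,I+f_{j\pm}f_{j\pm}'),\qquad f_{j\pm}=e_0\pm te_j.$$
Assumption 4.1 holds with $\kappa^2=2+t^2$. Replicating and rescaling the observations makes $h$ arbitrarily small without changing the law of $Y$. Here $Z$ is the sum of a standard normal matrix and the independent matrix
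$$\sum_jg_j\Big(\frac{e_0e_0'}{\sqrt m}+te_je_j'\Big)+\sum_jg_j^*\Big(e_je_0'+\frac{te_0e_j'}{\sqrt m}\Big),$$
where the $g_j$ and $g_j^*$ are independent standard normal. Put $\gamma=t/\sqrt m$.

In both examples $(x,y)$ is independent of $(y_0,Z_1)$. The pairs $(x_j,y_j)$ are independent, with bounded variances and covariance $\gamma$, and $\gamma\sqrt m\to\infty$. The following statements hold with probability tending to one.

First, $\|Z_1\|_{op}\le3\sqrt m$ and $\|x\|,\|y\|\le2\sqrt m$. So $J=(10\sqrt mI+Z_1)^{-1}$ satisfies $\|J\|_{op}\le1/(7\sqrt m)$ and $\operatorname{tr}J\ge\sqrt m/18$. Hence
$$\sigma:=y_0-y'Jx=-\gamma\operatorname{tr}J+O_p(1),\qquad|\sigma|\ge\gamma\sqrt m/20.$$
Write any vector as $b=(b_0,\ w-b_0Jx)$. Then $Yb=(\sigma b_0+y'w,\ J^{-1}w)$, and therefore
$$\|Yb\|^2\ge c(\sigma^2b_0^2+m\|w\|^2).$$

In (b), $\operatorname{var}(Zb)\le2\|b\|^2I\le C(b_0^2+\|w\|^2)I$. Thus $\mathrm{sFAR}\ge c\gamma^2m$.

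In (a),
$$\operatorname{var}(Zb)\le\big(\|b\|^2+2b_0^2+2t^2\max_{j\ge1}b_j^2\big)I.$$
Since $\max_j|(Jx)_j|=O_p(\sqrt{(\log m)/m})=o_p(1/t)$, this is at most $C(b_0^2+t^2\|w\|^2)I$. Thus $\mathrm{sFAR}\ge c\min(t^2,m/t^2)=ct^2$. $\square$

### A.6 Proof of Proposition 5.1

We first show that a set containing many lines obeys a $\chi^2$ bound.

**Lemma A.4.** *Let $\mathcal V_0$ be a closed subset of a Euclidean space and $\nu\ge1$. Suppose that for every $v\in\mathcal V_0$ there is a measure on the vectors $\ell$ with $v+\mathbb R\ell\subset\mathcal V_0$ whose second moment matrix $P$ satisfies $\|I-P^{1/2}\|^2\le\nu$. Then the conclusion of Lemma A.1 holds for $\mathcal V_0$.*

*Proof.* Let $\rho^2$ be twice differentiable at $y$, and let $v$ be a nearest point. Put $J=I-\frac12\nabla^2\rho^2(y)$. Each $\ell$ is orthogonal to $y-v$. Comparing $y+tx$ with $v+t\ell$ gives
$$x'(I-J)x\le\|x-\ell\|^2\quad\text{for all }x.$$
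The choice $\ell=0$ shows that $J\ge0$. The choice $x=J_\epsilon^{-1}\ell$, with $J_\epsilon=J+\epsilon I$, shows that $\ell'J_\epsilon^{-1}\ell\le\|\ell\|^2$. Integrating gives $\operatorname{tr}(J_\epsilon^{-1}P)\le\operatorname{tr}P$. By Cauchy–Schwarz,
$$2\operatorname{tr}P^{1/2}\le\operatorname{tr}J_\epsilon+\operatorname{tr}(J_\epsilon^{-1}P)\le\operatorname{tr}J_\epsilon+\operatorname{tr}P.$$
Letting $\epsilon\to0$ gives $\frac12\Delta\rho^2=\operatorname{tr}(I-J)\le\|I-P^{1/2}\|^2\le\nu$. $\square$

**Lemma A.5.** *Let $\mathcal S$ be a subspace of codimension $r$ in the $K\times s$ matrices, and let $\Gamma$ be $s\times K$. There is a measure on the matrices $\ell\in\mathcal S$ that have rank one or satisfy $\ell\Gamma\ell=0$ whose second moment matrix $P$ satisfies $\|I-P^{1/2}\|^2\le\nu_r$.*

*Proof.* *(i) The bound $5/4$.* Let $r=1$. Write the unit normal of $\mathcal S$ in its singular bases as $\sum_in_ie_if_i'$, with $n_i=0$ for $i>\min(K,s)$. For $i<j\le\min(K,s)$, give mass $1/2$ to each of the two matrices
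$$(\sqrt{n_j}e_i\pm\sqrt{n_i}e_j)(\sqrt{n_j}f_i\mp\sqrt{n_i}f_j)'.$$
For $i\ne j$, give mass $1-n_in_j$ to $e_if_j'$. All these matrices lie in $\mathcal S$.

On the diagonal entries $P$ equals $I-nn'$. On the pair of entries $(i,j),(j,i)$ it has eigenvalues $1\pm n_in_j$. On any remaining entry it is the identity. Hence
$$\|I-P^{1/2}\|^2=1+\sum_{i<j}\varphi(n_in_j),\qquad\varphi(x)=4-2\sqrt{1+x}-2\sqrt{1-x}.$$
The power series of $\varphi$ starts with $x^2/2$ and has nonnegative coefficients. Evaluating it at $1/2$ shows that $\varphi(x)\le(x^2+x^4)/2$ for $0\le x\le1/2$. With $\pi=\sum_in_i^4\le1$, the sum over $i<j$ is at most $(1-\pi)/4+\pi^2/4\le1/4$.

*(ii) The bound $4r+\min(K,s)$.* Write $\Gamma=\sum_ig_if_ie_i'$ in its singular bases. Let $\mathcal I$ be a uniformly random subset of the indices, and let $\mathcal K$ be the span of the $e_if_j'$ with $i\in\mathcal I$ and $j\notin\mathcal I$. Every $\ell\in\mathcal K$ satisfies $\ell\Gamma\ell=0$.

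Four times the expected projection on $\mathcal K$ is the projection on the off-diagonal entries. Let $P$ be four times the expected projection on $\mathcal K\cap\mathcal S$. Intersecting with $\mathcal S$ lowers the dimension by at most $r$, so
$$0\le P\le I,\qquad\operatorname{tr}(I-P)\le4r+\min(K,s).\tag{A.9}$$
For such $P$, $\|I-P^{1/2}\|^2\le\operatorname{tr}(I-P)$.

*(iii) The bound $66r$.* We use rank one matrices to reduce to a block with at most $2r$ rows and columns, and then apply (ii).

Let $y\sim N(0,I_s)$. For a $K\times K$ matrix $R$ with $I\le R\le2I$, let $\Pi_y$ be the projection on $\{R^{1/2}Cy:C\in\mathcal S^\perp\}$. It has rank at most $r$. Put $U(R)=R^{1/2}(E\Pi_y)R^{1/2}$, so that $0\le U\le2I$ and $\operatorname{tr}U\le2r$. The map $R\mapsto\min(I+U(R),2I)$, with the minimum applied to eigenvalues, is continuous. By Brouwer's theorem it has a fixed point $R$.

At this fixed point, $R-U=I-\Delta_1$ with $\Delta_1=(U-I)_+$. We have $0\le\Delta_1\le I$ and $\operatorname{rank}\Delta_1\le2r$.

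Given $y$, let $x$ be normal with mean zero and covariance matrix $Q_y=R^{1/2}(I-\Pi_y)R^{1/2}$. Then $xy'\in\mathcal S$, and its second moment matrix is
$$P_1=I\otimes(I-\Delta_1)+E[(yy'-I)\otimes(Q_y-R)].$$
Bessel's inequality gives $\|E[g(y)(yy'-I)]\|^2\le2Eg(y)^2$ for scalar $g$. Applied to each entry of $Q_y-R$, it bounds the squared norm of the last term by $2E\|Q_y-R\|^2\le8r$.

Repeat the construction with rows and columns exchanged, starting from $x\sim N(0,\Delta_1)$. This yields $P_2$ within $\sqrt{8r}$ of $(I-\Delta_2)\otimes\Delta_1$, where $0\le\Delta_2\le I$ and $\operatorname{rank}\Delta_2\le2r$.

Finally, consider $\ell=\Delta_1^{1/2}\ell_0\Delta_2^{1/2}$, with the columns of $\ell_0$ in the range of $\Delta_1$ and its rows in the range of $\Delta_2$. Apply (A.9) to $\ell_0$, with $\Delta_2^{1/2}\Gamma\Delta_1^{1/2}$ in place of $\Gamma$ and the $r$ constraints $\ell\in\mathcal S$. This yields $P_3$ such that $\Delta_2\otimes\Delta_1-P_3$ lies between $0$ and $I$ and has trace at most $6r$.

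For $P=P_1+P_2+P_3$ we obtain
$$\|I-P^{1/2}\|\le\|I-P\|\le2\sqrt{8r}+\sqrt{6r}<\sqrt{66r}.\qquad\square$$

**The upper bound.** Take $\Sigma=I$ and absorb $\sqrt T$ into $\hat d$ and $\hat\beta$. Let $\Psi_0$ be the covariance matrix of a row of $\hat d-\hat\beta\Lambda_0$. Put
$$u=(\hat d-\hat\beta\Lambda_0)\Psi_0^{-1/2},\qquad X=(\Lambda-\Lambda_0)\Psi_0^{-1/2}.$$
Then $u$ is standard normal, and $X$ ranges over a subspace $\mathcal S$ of codimension $r$. Write $\hat\beta=D+u\Gamma$ with $D$ independent of $u$. The matrix $D$ has full column rank almost surely.

The moment matrix at $\Lambda$, multiplied by $\Psi_0^{-1/2}$, is $u(I-\Gamma X)-DX$. Its rows have covariance matrix at least $(I-\Gamma X)'(I-\Gamma X)$. So whenever $I-\Gamma X$ is invertible,
$$\mathrm{FAR}\le\|u-DX(I-\Gamma X)^{-1}\|^2.$$
Condition on $D$, and write $D=OR$ with $O'O=I_K$. The part of $u$ orthogonal to $O$ contributes a $\chi^2(s(N-K))$ variable that is independent of $O'u$. Replace $\mathcal S$ by $R\mathcal S$ and $\Gamma$ by $\Gamma R^{-1}$. It remains to bound the squared distance from the standard normal matrix $O'u$ to
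$$\mathcal V_0=\text{closure of }\{X(I-\Gamma X)^{-1}:X\in\mathcal S,\ \det(I-\Gamma X)\ne0\},$$
which contains zero.

Let $y=X(I-\Gamma X)^{-1}$. The inverse map is $X(y)=y(I+\Gamma y)^{-1}$. With $\Gamma_y=(I+\Gamma y)^{-1}\Gamma$,
$$X(y+t\ell)-X(y)=t(I+y\Gamma)^{-1}\ell(I+t\Gamma_y\ell)^{-1}(I+\Gamma y)^{-1}$$
for all but finitely many $t$. If $\ell$ has rank one or $\ell\Gamma_y\ell=0$, then $\ell(I+t\Gamma_y\ell)^{-1}$ is a scalar multiple of $\ell$. If in addition $\ell\in(I+y\Gamma)\mathcal S(I+\Gamma y)$, the line $y+\mathbb R\ell$ lies in $\mathcal V_0$. This last subspace has codimension $r$, so Lemma A.5 supplies the measure that Lemma A.4 requires at $y$.

For a limit of such points, normalize the measures to lie on the unit sphere without changing $P$. Their masses $\operatorname{tr}P$ are bounded, so a subsequence converges weakly. The limit is carried by directions of lines in the closed set $\mathcal V_0$ and satisfies the same bound. Lemma A.4 now gives the upper bound.

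**The lower bound.** Let $s=K$ and $\beta=0$. Take $\hat d=u$ and $\hat\beta=u+\epsilon u_1$, with independent standard normal matrices $u$ and $u_1$. For skew-symmetric $\Lambda$, the matrix $J=\Lambda(I-\Lambda)^{-1}$ exists and has $\|J\|_{op}\le1$. Moreover
$$\mathrm{FAR}=\operatorname{tr}\big[(u-\epsilon u_1J)(I+\epsilon^2J'J)^{-1}(u-\epsilon u_1J)'\big].$$
As $\epsilon\to0$ this converges to $\|u\|^2$, uniformly in $\Lambda$. The infimum therefore converges in distribution to $\chi^2(NK)$, and $NK=K(N-K)+K^2$. $\square$
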